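\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem*{Propo}{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\codim}{codim}
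\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\link}{lk}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\vdim}{vdim}

\begin{document}

\title[Virtually Cohen--Macaulay curves and Stanley--Reisner rings]{Virtually Cohen--Macaulay curves and Stanley--Reisner rings\\ on smooth projective toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkesch, Klein, Loper, and Yang proved that reduced torus-invariant curves in a product of projective spaces are virtually Cohen--Macaulay. We prove the same for every pure one-dimensional sheaf on every smooth projective toric variety $X$. More generally, a sheaf has a virtual resolution of length less than $\dim X$ exactly when it has no closed associated point. We also show that a shortest virtual resolution can always be chosen acyclic, and that every virtually Cohen--Macaulay sheaf comes from a Cohen--Macaulay module over the Cox ring.

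The statement for curves fails in each higher dimension, on every $X$, even for Cohen--Macaulay sheaves. For Stanley--Reisner rings of arbitrary dimension, we give a formula for the length of a shortest virtual resolution. It is exact in Picard rank at most two, and exact up to adding a direct summand in general. Finally, we show that the virtually Cohen--Macaulay property does not pass to direct summands.
\end{abstract}
\maketitle

\section*{Introduction}

A coherent sheaf on a smooth projective toric variety $X$ is represented by many graded modules over the Cox ring, and their free resolutions are often much longer than the geometry suggests. The virtual resolutions of Berkesch, Erman, and Smith \cite{BES20} avoid the choice of a module: they correspond to resolutions of the sheaf by direct sums of line bundles. A shortest one has length at least the codimension of the sheaf and, by a theorem of Hanlon, Hicks, and Lazarev \cite{HHL24}, at most $\dim X$. Sheaves attaining the lower bound are called \emph{virtually Cohen--Macaulay}.

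The main theorem of Berkesch, Klein, Loper, and Yang \cite{BKLY21} establishes this property for equidimensional curves cut out by squarefree monomial ideals in a product of projective spaces. Those authors ask about other toric varieties, and they point out that the property cannot be tested on the radical of an ideal. We remove the hypotheses on the ambient toric variety, on torus invariance, and on reducedness. The method is to resolve over a noncommutative resolution of the affine cone over $X$. This algebra has global dimension $\dim X+1$ whatever the Picard rank, so a module of depth two has a resolution of length $\dim X-1$.

We then consider two further questions: whether short virtual resolutions can be realized by honest free resolutions, and what replaces the theorem on curves in higher dimension.

\section{Background and Statements of Main Results}

Throughout, $X$ is a smooth projective toric variety of dimension $n\geq1$ over an algebraically closed field $k$. Its Cox ring is $S=k[x_1,\dots,x_N]$, with irrelevant ideal $B$ and homogeneous maximal ideal $\fm$. Sheaves are coherent, and modules are finitely generated and graded unless we say otherwise.

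A \emph{virtual resolution} of a sheaf $\cF$ is a $\Pic(X)$-graded free complex $F_0\gets F_1\gets\cdots$ whose sheafification resolves $\cF$. The least length of one is the \emph{virtual dimension} $\vdim\cF$. Localizing shows that
\begin{equation}\label{eq:local}
\vdim\cF\geq\pdim_{\cO_{X,p}}\cF_p\qquad\text{for all }p\in X.
\end{equation}
A nonzero sheaf is \emph{virtually Cohen--Macaulay} if $\vdim\cF=\codim\cF$. We apply these terms to a module $M$ through its sheaf $\widetilde M$. Our main result is the following (see Theorem~\ref{thm:curves}).

\begin{thm}
A nonzero sheaf $\cF$ satisfies $\vdim\cF\leq n-1$ if and only if no closed point is associated to $\cF$. In particular, every curve in $X$ without isolated or embedded points is virtually Cohen--Macaulay.
\end{thm}

The best previous general bound was $\vdim\cF\leq n$. It is proved in \cite{EES15,BES20} for products of projective spaces and in \cite[Corollary~C]{HHL24} in general; see also \cite{FH23,BE24,FS24}. It shows that zero-dimensional sheaves are virtually Cohen--Macaulay, which includes the balanced complexes of \cite{KLMXY20}. In positive dimension, the known classes include the curves of \cite{BKLY21}, normal toric subvarieties \cite{HHL24,FH23,BE24}, and the virtually shellable complexes of Van Tuyl and Yang \cite{VTY23}.

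Our second result holds in every dimension (see Theorem~\ref{thm:honest}).

\begin{thm}
For a nonzero sheaf $\cF$, one has $\vdim\cF=\min\{\pdim_SM\mid\widetilde M\cong\cF\}$. Moreover, $\cF$ is virtually Cohen--Macaulay if and only if it is the sheaf of a Cohen--Macaulay $S$-module.
\end{thm}

Thus every sheaf comes from a module of projective dimension at most $n$. For smooth $X$, this answers a question of Brown and Erman \cite[\S3]{BE24}. Stucky and Yang \cite{SY26} had earlier shown how to remove homology from certain simplicial virtual resolutions of monomial ideals.

Van Tuyl and Yang \cite{VTY23} ask which Stanley--Reisner rings $S/I_\Delta$ are virtually Cohen--Macaulay, and they give a sufficient condition. In Definition~\ref{def:lambda} we attach to any squarefree module $M$, such as $S/I_\Delta$, an integer $\lambda(M)$ that is computed by solving finitely many linear equations. It answers their question in Picard rank at most two, so in particular on $\PP^a\times\PP^b$ (see Theorem~\ref{thm:SR}).

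\begin{thm}
Let $M$ be a squarefree module with $\widetilde M\neq0$. Then $\lambda(M)$ is the minimum of $\vdim(\widetilde M\oplus\cG)$ over all sheaves $\cG$. If $X$ has Picard rank at most two, then $\vdim M=\lambda(M)$.
\end{thm}

We do not settle whether $\cG$ can be dropped for squarefree modules of higher Picard rank. For general sheaves, adding a summand can lower the virtual dimension. This is part of our last result, which shows that the theorem on curves is sharp (see Propositions~\ref{prop:sharp} and~\ref{prop:summand}).

\begin{Propo}
For every $X$ and every $2\leq d\leq n$, some Cohen--Macaulay sheaf of pure dimension $d$ has virtual dimension $n-1$. On $\PP^1\times\PP^2$, there is a two-dimensional virtually Cohen--Macaulay sheaf with a nonzero direct summand that is not virtually Cohen--Macaulay.
\end{Propo}

\section{Virtually Cohen--Macaulay curves}

This section establishes the main theorem.

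\begin{theorem}\label{thm:curves}
A nonzero sheaf $\cF$ on $X$ satisfies $\vdim\cF\leq n-1$ if and only if it has no closed associated point. In particular, a one-dimensional sheaf is virtually Cohen--Macaulay if and only if it is pure.
\end{theorem}

Let $\Lambda$ be a lattice, $C\subset\Lambda_\RR$ a full-dimensional pointed rational polyhedral cone, and $R=k[C\cap\Lambda]$. For $v\in\Lambda_\RR$, the \emph{conic module} $A_v$ is the span of the monomials with exponent in $(C+v)\cap\Lambda$. We use the following theorem of Faber, Muller, and Smith, which sharpens a finiteness result of \v Spenko and Van den Bergh \cite{SVdB17}.

\begin{theorem}[{\cite[\S6]{FMS19}}]\label{thm:FMS}
If $A$ is a finite direct sum of conic modules in which every isomorphism class of conic modules occurs, then $\End_R(A)$ has global dimension $\dim R$.
\end{theorem}

Fix an ample class $L\in\Pic(X)$, and let $\deg\colon\ZZ^N\to\Pic(X)$ be the degree map. Take $\Lambda=\deg^{-1}(\ZZ L)$ and $C=\Lambda_\RR\cap\RR^N_{\geq0}$. Then $R=\bigoplus_tS_{tL}$ has dimension $n+1$, and $X=\Proj R$. Rounding up coordinatewise, set
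\[
\Theta_L=\{\deg\lceil v\rceil\mid v\in\Lambda_\RR\}\subseteq\Pic(X).
\]
This set contains $0$. It is a finite union of cosets of $\ZZ L$, because $\Lambda$ has a bounded fundamental domain. Write $\Gamma_L(\cG)=\bigoplus_{t\in\ZZ}H^0(X,\cG(tL))$. If $\theta=\deg\lceil v\rceil$, then
\begin{equation}\label{eq:conic}
A_v=x^{\lceil v\rceil}\bigoplus_tS_{tL-\theta}\cong\Gamma_L(\cO(-\theta)).
\end{equation}

We prove a bound that contains Theorem~\ref{thm:curves} as the case $e=1$. Favero and Sapronov \cite{FS24} obtained the bound $n$ by resolving over the algebra of a finite collection of line bundles. We follow that idea, but with the periodic collection $\Theta_L$, which lets us use depth.

\begin{prop}\label{prop:depth}
Let $\cF\neq0$ have no closed associated point, and let $1\leq e\leq n$. Suppose that $H^i(X,\cF(\theta))=0$ for all $0<i<e$ and $\theta\in\Theta_L$. Then $\cF$ has a virtual resolution of length at most $n-e$ whose terms are sums of modules $S(-\theta)$ with $\theta\in\Theta_L$.
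\end{prop}

\begin{proof}
Choose representatives $\theta_0=0,\theta_1,\dots,\theta_s$ for $\Theta_L/\ZZ L$, and put $\cA=\bigoplus_j\cO(-\theta_j)$. As $\Gamma_L$ is fully faithful,
\[
E:=\bigoplus_t\Hom(\cA,\cA(tL))=\End_R(\Gamma_L\cA).
\]
By \eqref{eq:conic} and Theorem~\ref{thm:FMS}, the module-finite $R$-algebra $E$ has global dimension $n+1$. Consider the graded right $E$-module
\[
W=\bigoplus_t\Hom(\cA,\cF(tL))=\bigoplus_{\theta\in\Theta_L}H^0(X,\cF(\theta)).
\]
The hypothesis on associated points gives $\mathcal Ext^n(\cF,\omega_X)=0$. Serre duality and Serre vanishing then give $W_t=0$ for $t\ll0$, so $W$ is finitely generated over $R$. Since $W=\Gamma_L(\cA^\vee\otimes\cF)$, we have
\[
H^0_{R_+}(W)=H^1_{R_+}(W)=0,\qquad H^{i+1}_{R_+}(W)=\bigoplus_{\theta\in\Theta_L}H^i(X,\cF(\theta))\quad(i\geq1).
\]
Hence $R_+$ contains a homogeneous $W$-regular sequence of length $e+1$.

Let $W'\neq0$ be a graded $E$-module of projective dimension $p$, and let $f\in R_+$ be homogeneous and regular on $W'$. Up to a shift, $\Ext^{p+1}_E(W'/fW',E)$ is the cokernel of $f$ on the nonzero finitely generated graded $R$-module $\Ext^p_E(W',E)$. It is nonzero by Nakayama's lemma, so $\pdim_EW'/fW'\geq p+1$. Applying this $e+1$ times gives $\pdim_EW+e+1\leq n+1$.

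Thus $W$ has a resolution $P_\bullet$ of length at most $n-e$ in which each term is a graded summand of a finite sum of shifts of $E$. Let $\varepsilon\in E_0$ be the projection of $\cA$ onto $\cO$. Multiplying by $\varepsilon$ and sheafifying on $\Proj R$ is an exact functor. It sends $W$ to $\cF$ and $E(t)$ to $\cA(tL)$. By the Krull--Schmidt theorem for coherent sheaves, it therefore sends $P_\bullet$ to a resolution of $\cF$ by sums of line bundles $\cO(-\theta)$ with $\theta\in\Theta_L$. Finally, $\Hom(\cO(\alpha),\cO(\beta))=S_{\beta-\alpha}$, so this resolution is the sheafification of a free complex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
For $e=1$, the cohomological hypothesis of Proposition~\ref{prop:depth} is empty. Conversely, at a closed associated point $\cF$ has depth zero and projective dimension $n$, so \eqref{eq:local} gives $\vdim\cF\geq n$.
\end{proof}

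\begin{example}
For $X=\PP^1\times\PP^2$ and $L=(1,1)$, one finds $\Theta_L=\{(a,b)\mid-1\leq b-a\leq2\}$. Every Cohen--Macaulay curve in $X$, whatever its degree and genus, thus has a virtual resolution of length two with all generators on these four diagonals.
\end{example}

\section{Free resolutions from virtual resolutions}

Here we show that a virtual resolution can be improved without lengthening it. As in the mapping cone construction of \cite{BKLY21}, each step attaches a complex with irrelevant homology.

\begin{theorem}\label{thm:honest}
Let $\cF$ be a nonzero sheaf on $X$.
\begin{enumerate}
\item There is an $S$-module $M$ with $\widetilde M\cong\cF$ and $\pdim_SM=\vdim\cF$.
\item The sheaf $\cF$ is virtually Cohen--Macaulay if and only if $\cF\cong\widetilde M$ for a Cohen--Macaulay $S$-module $M$.
\end{enumerate}
\end{theorem}

Part (2) does not follow from part (1), since the module in (1) may have irrelevant components of large dimension.

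From now on, morphisms of complexes are taken in the derived category. We write $H^i=H_{-i}$, the shift $[1]$ raises homological degree, and $\fib=\cone[-1]$ is the \emph{fiber}. The support and codimension of a complex are those of its homology. A complex over a positively graded polynomial ring $T$ has \emph{amplitude in $[a,b]$} if its minimal free resolution lies in homological degrees $a,\dots,b$. Thus amplitude $\geq0$ means that there is no homology in negative degrees, and amplitude $\leq b$ means that $\Ext^i(-,T)$ vanishes for $i>b$.

We use the acyclicity lemma \cite{PS73} in the following form. Over a Cohen--Macaulay ring, a free complex $F_0\gets\cdots\gets F_m$ has no higher homology if it has none at the primes of height less than $m$.

\subsection{Removing homology}

The first lemma is a variant of the approximations of Auslander and Bridger \cite{AB69}.

\begin{lemma}\label{lem:approx}
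Let $Q$ be a module over a positively graded Gorenstein ring $\overline S$, and let $m\geq0$. There is a graded map $Q\to Q'$ with $\pdim_{\overline S}Q'\leq m$ that is injective at all primes of height at most $m$.
\end{lemma}

\begin{proof}
Let $A$ be the dual of a minimal free resolution of $\tau^{\leq m}\RHom(Q,\overline S)$. It is a free complex in homological degrees $\leq m$, possibly unbounded below. Biduality gives a morphism $Q\to A$. This is an isomorphism at primes of height at most $m$, because $\Ext^{>m}(Q,\overline S)$ vanishes there. By the acyclicity lemma, $A_0\gets\cdots\gets A_m$ resolves $Q'=\coker(A_1\to A_0)$. The required map is $Q\to H_0(A)\subseteq Q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:honest}(1)]
Let $F$ be a virtual resolution of length $\ell=\vdim\cF$. Suppose it has higher homology, and let $j\geq1$ be maximal with $H=H_j(F)\neq0$. The module $Q=\coker(F_{j+1}\to F_j)$ contains $H$ and has projective dimension at most $h=\ell-j$. So each associated prime $\fp$ of $H$ has height at most $h$.

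Such a $\fp$ contains a minimal prime $I$ of $B$, which is generated by variables. Let $J$ be generated by large powers of these variables. By the Artin--Rees lemma, $JQ\cap H^0_I(Q)=0$. Apply Lemma~\ref{lem:approx} to $Q/JQ$ over $S/J$, with $m=h-\height I$. This gives a map from $Q$ to a $B$-torsion module of projective dimension at most $h$ over $S$. The map kills no element with annihilator $\fp$.

Summing over the associated primes of $H$, we obtain a map $Q\to Q'$ that is injective on $H$, with $Q'$ a $B$-torsion module and $\pdim_SQ'\leq h$. It defines a morphism $F\to Q'[j]$. Let $F'$ be the fiber. Since $Q'[j-1]$ has amplitude in $[j-1,\ell-1]$, the complex $F'$ has amplitude in $[0,\ell]$. Also $\widetilde{F'}\simeq\cF$, and $H_i(F')=0$ for $i\geq j$. Repeating the construction removes all higher homology.
\end{proof}

\subsection{Removing excess support}

Call a complex \emph{$m$-perfect} if it has amplitude in $[0,m]$ and codimension at least $m$. By the acyclicity lemma, it is then isomorphic to zero or to a Cohen--Macaulay module of codimension $m$. Over a regular local ring, statement (2) below is standard, and one uses Koszul complexes. In the multigraded setting homogeneous prime avoidance fails, so we argue by induction.

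\begin{lemma}\label{lem:perfect}
Let $T$ be the $\Pic(X)$-graded polynomial ring on a subset of the variables of $S$. The following hold for complexes with bounded finitely generated homology.
\begin{enumerate}
\item Let $\fb\neq0$ be a monomial ideal. Let $F$ have amplitude in $[0,c]$, and suppose that every prime of height less than $c$ in its support contains $\fb$. Let $F\to C$ be a morphism with $\codim C\geq c$. Then there are a $c$-perfect $F'$ and a morphism $F'\to C$ with the same image on $H_0$, such that $F$ and $F'$ are joined by a chain of morphisms whose cones are supported on $V(\fb)$.
\item If $\codim C\geq m$, then some morphism from an $m$-perfect module to $C$ is surjective on $H_0$.
\item For each graded prime $\fp$ of height $m$, there is a complex $K$ of amplitude in $[0,m+1]$ that localizes to the residue field $\kappa(\fp)$ at $\fp$, and to zero at all other primes of height at most $m$.
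\end{enumerate}
\end{lemma}

\begin{proof}
We induct on the number of variables, and we suppress twists of the grading.

(1) Suppose that $e=\codim F<c$. It suffices to raise the codimension while preserving the hypotheses and the image on $H_0$.

We first kill $H_0(F)$ in codimension $e$. Let $\fp$ be a prime of height $e$ in the support. It is graded, and it contains a minimal prime $I\neq0$ of $\fb$. Let $T'\cong T/I$ be the subring on the variables outside $I$, and let $J$ be generated by large powers of the variables in $I$. Put $G=\RHom_T(T/J,F)$. Since $F_\fp$ has homology of finite length, $R\Gamma_I(F_\fp)=F_\fp$. Hence $H_0(G)\to H_0(F)$ is surjective at $\fp$ once the powers are large enough.

Over $T'$, the complex $G$ has finitely generated homology and codimension at least $e-\height I$. By (2) for $T'$, there is an $(e-\height I)$-perfect $T'$-module $P'$ with a morphism $P'\to G$ that is surjective on $H_0$. By adjunction we obtain
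\[
P=P'\otimes_{T'}T/J\longrightarrow F.
\]
This is surjective on $H_0$ at $\fp$, and $P$ is $e$-perfect and supported on $V(\fb)$. As $C_\fp=0$, we may multiply the morphism by a homogeneous element outside $\fp$ so that $P\to F\to C$ vanishes.

Replace $F$ by the cone of the sum of these morphisms over all such $\fp$. The amplitude stays in $[0,c]$ because $e+1\leq c$, and the codimension is still at least $e$. The morphism to $C$ extends, with the same image on $H_0$. Now $H_0(F)$ vanishes at all primes of height $e$.

Next we remove the remaining homology in codimension $e$. Let $\fp$ be a prime of height $e$ in the support of the new $F$. Let $j\geq1$ be minimal and $j'$ maximal among the degrees in which $F_\fp$ has homology. The projective dimension of $F_\fp$ is $j'+e$, so $j+e\leq c$. Choose $I\subseteq\fp$ as before and apply (3) to $\fp/I$ in $T/I$. The resulting $K$ is supported on $V(\fb)$ and has amplitude in $[0,e+1]$ over $T$. Since
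\[
\Hom(F,K[j])_\fp=\Hom\bigl(H_j(F)_\fp,\kappa(\fp)\bigr)\neq0,
\]
some homogeneous morphism $F\to K[j]$ is surjective on $H_j$ at $\fp$. Its fiber has amplitude in $[0,c]$, and the $H_0$ of the fiber surjects onto $H_0(F)$. Passing to the fiber lowers the total length of the homology at $\fp$ by one. It changes nothing at other primes of height at most $e$. After finitely many such steps, $\codim F>e$.

(2) Let $\fb$ be generated by the product of the variables. The Laurent ring obtained by inverting that product is itself a Laurent ring over its degree zero part, and its graded ideals are extended from that part. Use ordinary prime avoidance in degree zero and clear denominators. This gives homogeneous $f_1,\dots,f_m\in T$ that vanish on the support of $C$ and cut out a set of codimension at least $m$ away from $V(\fb)$.

Since $R\Gamma_{\langle f\rangle}C=C$, every morphism $T\to C$ extends to the Koszul complex on $f_1^t,\dots,f_m^t$ for $t\gg0$. So a finite sum of these Koszul complexes maps to $C$, surjectively on $H_0$. Apply (1) with $c=m$.

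(3) The complex $A=\RHom(T/\fp,T)[m]$ has amplitude $\leq m$, and $A_\fp\simeq\kappa(\fp)$. Choose a homogeneous morphism $A\to T/\fp$ that is an isomorphism at $\fp$. Its fiber $C$ has codimension at least $m+1$.

Suppose that the lowest homology of $A$ lies in degree $j<0$. Then $H_j(C)\to H_j(A)$ is surjective. By (2), there is a morphism $P[j]\to C$, surjective on $H_j$, with $P$ an $(m+1)$-perfect module. Replace $A$ by $\cone(P[j]\to A)$. It has amplitude $\leq m+1$ and no homology in degrees $\leq j$, and it still maps to $T/\fp$ with fiber of codimension at least $m+1$. Repeating this produces $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:honest}(2)]
Let $F$ be a virtual resolution of length $c=\codim\cF$. Lemma~\ref{lem:perfect}(1), with $\fb=B$ and $C=0$, gives a Cohen--Macaulay module with sheaf $\cF$. Conversely, a Cohen--Macaulay module $M$ is unmixed. So if $\widetilde M\neq0$, then $\pdim M=\codim M=\codim\widetilde M$.
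\end{proof}

\section{The virtual dimension of a Stanley--Reisner ring}

We now return to Stanley--Reisner rings, with no restriction on dimension. A \emph{face} is a subset $\phi\subseteq[N]$. It is \emph{relevant} if $x^\phi=\prod_{i\in\phi}x_i$ lies in $B$.

We work with Yanagawa's squarefree modules \cite{Yan00,Yan04}. An $\mathbb N^N$-graded module $M$ is \emph{squarefree} if $x_i\colon M_{\mathbf a}\to M_{\mathbf a+\mathbf e_i}$ is bijective whenever $a_i>0$. Such a module is the same as a functor $\phi\mapsto M_\phi$ from the poset of faces to finite-dimensional vector spaces. The indecomposable projectives are the free modules $S(-\phi)$, and $\widetilde M=0$ exactly when $M$ vanishes on the relevant faces.

The usual adjunctions hold for functors on a finite poset. Restriction $j^*$ to an upward closed subset has a right adjoint $j_*$ and an exact left adjoint $j_!$, which is extension by zero. Restriction $i^*$ to a downward closed subset has an exact right adjoint $i_*$, also extension by zero. Taking for $j$ the inclusion of the relevant faces, put $M_!=j_!j^*M$ and $M_*=j_*j^*M$. Thus
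\[
(M_*)_\phi=\varprojlim_{\psi\supseteq\phi,\ \psi\text{ relevant}}M_\psi .
\]
There is a unique map $\iota\colon M_!\to M_*$ that is the identity on relevant faces. For $M=S/I_\Delta$, we have $M_!=BM$, and $(M_*)_\phi$ is the space of functions on the set of connected components of the poset of relevant faces of $\Delta$ containing $\phi$.

\begin{definition}\label{def:lambda}
Let $\lambda(M)$ be the least $\ell\geq0$ such that some lift of $\iota$ to the minimal $\ZZ^N$-graded free resolutions of $M_!$ and $M_*$ vanishes in all homological degrees greater than $\ell$.
\end{definition}

For each $\ell$, the existence of such a lift is a finite system of linear equations.

\begin{theorem}\label{thm:SR}
Let $M$ be a squarefree $S$-module with $\widetilde M\neq0$.
\begin{enumerate}
\item $\lambda(M)=\min_\cG\vdim(\widetilde M\oplus\cG)$, where $\cG$ ranges over all sheaves on $X$.
\item If $X$ has Picard rank at most two, then $\vdim M=\lambda(M)$, and this length is attained by a complex of squarefree free modules. In particular, $S/I_\Delta$ is then virtually Cohen--Macaulay if and only if $\lambda(S/I_\Delta)=\codim V(I_\Delta)$.
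\end{enumerate}
\end{theorem}

Part (1) is in the spirit of the ghost lemma and its converse \cite{Chr98}. The main work is to remove $\cG$ in part (2).

Let $\DD=\RHom_S(-,S(-[N]))$. It is a duality on the bounded derived category of squarefree modules, and it preserves complexes with irrelevant homology. The inequality $\lambda(M)\leq\ell$ holds exactly when $\iota$ factors through a complex of amplitude $\leq\ell$. Dualizing gives
\begin{equation}\label{eq:dual}
\lambda(M)\leq\ell\iff\DD\iota\text{ factors through }\tau^{\leq\ell}\DD M_!\to\DD M_!.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:SR}(1)]
Let $F$ be a virtual resolution of $\widetilde M\oplus\cG$ of length $\ell$. It need not be $\ZZ^N$-graded. Define a complex $G$ of functors, with possibly infinite-dimensional values, by $G_\phi=F[1/x^\phi]_0$, where the subscript is the degree in $\Pic(X)$. A summand $S(\alpha)$ of $F$ contributes one projective functor for each Laurent monomial $x^{\mathbf a}$ of degree $\alpha$, namely the one generated at $\{i\mid a_i<0\}$. So $G$ is a complex of projectives of length at most $\ell$.

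For relevant $\phi$, the open set $\{x^\phi\neq0\}\subseteq X$ is affine, and $G_\phi$ resolves the sections of $\widetilde M\oplus\cG$ on it. These contain $M_\phi/x^\phi\cong M_\phi$ as a direct summand, naturally in $\phi$, since it is the part of $M[1/x^\phi]$ of fine degree zero. By adjunction, $\iota$ factors as $M_!\to G\to M_*$. Lifting both morphisms to chain maps shows that $\lambda(M)\leq\ell$.

Now let $\ell=\lambda(M)$ and $A=\DD\tau^{\leq\ell}\DD M_!$. By \eqref{eq:dual}, $\iota$ factors through $A$. Also, $\DD\iota$ is zero on $H^{>\ell}$ and is an isomorphism on relevant faces, so $\tau^{>\ell}\DD M_!$ has irrelevant homology. We have obtained
\begin{equation}\label{eq:pair}
\text{a morphism $A\to M_*$ that is an isomorphism on relevant faces, with $A$ of amplitude $\leq\ell$.}
\end{equation}
Take $A$ minimal free, and let $A_{\geq0}$ be its quotient by the subcomplex $A_{<0}$ of terms of negative degree. Then $A_{\geq0}$ is a virtual resolution of some sheaf. Since $A\to M_*$ factors through $A_{\geq0}$, that sheaf has $\widetilde M$ as a summand.
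\end{proof}

For part (2), we need to test amplitude one face at a time. Fix $\ell=\lambda(M)$ and put $D=N-\ell$. Let $k_\phi$ be the simple functor at $\phi$. Its Koszul resolution identifies $\RHom(k_\phi,G)$ with the total complex of the cube $(G_\psi)_{\psi\supseteq\phi}$. For $G=S(-\sigma)$, this is $k[|\phi|-N]$ if $\phi\cup\sigma=[N]$ and is acyclic otherwise. It follows that $\Ext^q(k_\phi,G)$ is dual to $H^{N-|\phi|-q}(\DD G)_\phi$. Hence a squarefree complex $G$ has amplitude in $[0,\ell]$ if and only if the following hold at every face $\phi$:
\begin{enumerate}
\item[(a)] $H^q(G_\phi)=0$ for $q>0$;
\item[(b)] $\Ext^q(k_\phi,G)=0$ for $q<D-|\phi|$.
\end{enumerate}
Condition (a) expresses amplitude $\geq0$, and (b) expresses amplitude $\leq\ell$. Both depend only on the faces containing $\phi$.

The complex $\Gamma G=\RHom(\fm,G)$ depends only on the nonempty faces, and there is a triangle $\RHom(k_\varnothing,G)\to G_\varnothing\to\Gamma G$. Call a morphism $A\to C$ of complexes on the nonempty faces \emph{null} if $H^q\Gamma A\to H^q\Gamma C$ is zero for $1\leq q\leq D-2$. The triangle shows that
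\begin{equation}\label{eq:null}
\text{if $A$ satisfies (b) at $\varnothing$ and $C$ satisfies (a) at $\varnothing$, then every $A\to C$ restricts to a null morphism.}
\end{equation}

\begin{lemma}\label{lem:split}
Let $A\to C\to P$ be morphisms of bounded squarefree complexes over a polynomial ring, and let $m\in\ZZ$. Suppose that $C$ has amplitude $\geq0$ and that $E=\cone(A\to P)$ has amplitude $\leq m$. Then there is a morphism $G\to P$ such that $G$ has amplitude $\geq0$ and its cone has amplitude $\leq m$.
\end{lemma}

\begin{proof}
There are no nonzero morphisms from a complex of amplitude $\leq-1$ to one of amplitude $\geq0$.

Suppose $m\geq1$, and take $A$ free. Then $A\to C$ factors through $G=A_{\geq0}$. The octahedral axiom gives a triangle $E\to\cone(G\to P)\to A_{<0}[2]$, whose last term has amplitude $\leq1\leq m$.

Suppose $m\leq0$. Then $E[-1]\to A\to C$ vanishes, so $A\to C$ extends to a morphism $P\to C$. The composite $P\to C\to P$ agrees with the identity after composition with $A\to P$, so their difference factors through $E$. Thus $P$ is a summand of $C\oplus E$. By the Krull--Schmidt theorem, $P\cong G\oplus E'$ with $G$ a summand of $C$ and $E'$ a summand of $E$.
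\end{proof}

The next lemma repairs a complex along a single simplex.

\begin{lemma}\label{lem:simplex}
Let $\cX\subseteq[N]$, and let $A\to C$ be a null morphism of bounded complexes on the nonempty faces. Suppose that it is an isomorphism at all faces not contained in $\cX$. Suppose also that $A$ satisfies \textup{(b)} and $C$ satisfies \textup{(a)} at all nonempty subsets of $\cX$. Then there is a squarefree complex $F$ that satisfies \textup{(a)} and \textup{(b)} at all subsets of $\cX$, including $\varnothing$, and is isomorphic to $C$ on the poset of remaining faces.
\end{lemma}

\begin{proof}
We first extend over $\varnothing$. Let $u$ be the inclusion of the nonempty faces, so that $(Ru_*G)_\varnothing=\Gamma G$. Set
\[
\widehat A=\fib(Ru_*A\to k_\varnothing\otimes\tau^{\geq D-1}\Gamma A),\qquad
\widehat C=\fib(Ru_*C\to k_\varnothing\otimes\tau^{\geq1}\Gamma C).
\]
At $\varnothing$, the first satisfies (b) and the second satisfies (a). The obstruction to lifting $\widehat A\to Ru_*C$ to $\widehat C$ is the morphism $\tau^{\leq D-2}\Gamma A\to\tau^{\geq1}\Gamma C$. It is a morphism of complexes of vector spaces that is zero on cohomology, so it vanishes. Fix a lift $\widehat A\to\widehat C$.

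Let $i$ be the inclusion of the subsets of $\cX$, and let $j$ be the inclusion of the other faces. Put $\Pi=Rj_*j^*\widehat C$. Then $P=i^*\Pi$ is a squarefree complex over $T=k[x_a\mid a\in\cX]$. For $\phi\subseteq\cX$, adjunction gives $\RHom(k_\phi,\Pi)=0$. Consequently, the fiber of a morphism $\Pi\to i_*E$ satisfies (b) at all subsets of $\cX$ exactly when $E$ has amplitude $\leq m$ over $T$, where $m=|\cX|-D+1$.

The complex $\widehat A$ is such a fiber, with $E=\cone(i^*\widehat A\to P)$. So Lemma~\ref{lem:split} applies to $i^*\widehat A\to i^*\widehat C\to P$ and yields $G\to P$. Take $F=\fib(\Pi\to i_*\cone(G\to P))$. It satisfies (b) at the subsets of $\cX$ by the previous paragraph, and it satisfies (a) there because $i^*F\cong G$. Finally, $j^*F\cong j^*\widehat C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SR}(2)]
By part (1), it suffices to construct a squarefree complex that agrees with $M$ on the relevant faces and satisfies (a) and (b) everywhere. Start with $A\to C=M_*$ from \eqref{eq:pair}. Here $A$ satisfies (b) and $C$ satisfies (a) everywhere, so $M$ satisfies both at relevant faces. Restrict to the nonempty faces. By \eqref{eq:null}, the morphism is null.

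In Picard rank one, only $\varnothing$ is irrelevant, and Lemma~\ref{lem:simplex} with $\cX=\varnothing$ finishes the proof.

In Picard rank two, Kleinschmidt's classification \cite[Theorem~7.3.7]{CLS11} gives a partition $[N]=\cX_1\sqcup\cX_2$ such that the irrelevant faces are the subsets of $\cX_1$ and of $\cX_2$. Let $\cP_a$ be the set of nonempty subsets of $\cX_a$. No face in $\cP_1$ is comparable to one in $\cP_2$. This has two consequences. First, $\fib(A\to C)=K_1\oplus K_2$ with $K_a$ supported on $\cP_a$. Second, if $j$ is the inclusion of the complement of $\cP_1$ and $E$ is supported on $\cP_2$, then $E=j_!j^*E=Rj_*j^*E$. Hence, for every complex $G$ on the nonempty faces,
\begin{equation}\label{eq:excision}
\Hom(G,E)=\Hom(j^*G,j^*E),\qquad\Hom(E,G)=\Hom(j^*E,j^*G).
\end{equation}

We first repair along $\cX_1$. Nullity says that $H^q\Gamma K_1\oplus H^q\Gamma K_2\to H^q\Gamma A$ is surjective for $1\leq q\leq D-2$. For these $q$, choose a subspace $U^q\subseteq H^q\Gamma K_2$ that maps isomorphically onto a complement of the image of $H^q\Gamma K_1$. Let $\underline k$ be the constant functor on $\cP_2$, extended by zero. Then $\Gamma\underline k=k$, because a simplex is contractible, and $\RHom(\underline k,K_2)=\Gamma K_2$. So our choices define a morphism
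\[
U=\bigoplus_qU^q\otimes\underline k[-q]\longrightarrow K_2 .
\]
Set $A_1=\cone(U\to A)$ and $C_1=\cone(K_1\to A_1)$. The map $H^*\Gamma U\to H^*\Gamma A$ is injective in all degrees. Hence $H^q\Gamma A_1=H^q\Gamma A/U^q$ for $1\leq q\leq D-2$, and $H^q\Gamma K_1$ surjects onto this space. Thus $A_1\to C_1$ is null. It is an isomorphism off $\cP_1$, and off $\cP_2$ it is isomorphic to $A\to C$. Lemma~\ref{lem:simplex} therefore gives a complex $F_1$ that satisfies (a) and (b) at all subsets of $\cX_1$ and agrees with $A_1$ elsewhere. Applying \eqref{eq:null} to its identity morphism gives $H^q\Gamma F_1=0$ for $1\leq q\leq D-2$.

We now repair along $\cX_2$, working again on the nonempty faces. Since $U\to A\to C$ vanishes, $A\to C$ factors through $A_1$. Off $\cP_1$ we therefore have
\[
A\cong\fib(A_1\to U[1]),\qquad C\cong\cone(K\to A_1)
\]
for some $K$ supported on $\cP_2$. As $F_1\cong A_1$ off $\cP_1$, \eqref{eq:excision} transports these two morphisms to $F_1\to U[1]$ and $K\to F_1$. Let $A_2$ be the fiber of the first and $C_2$ the cone of the second. The composite $A_2\to F_1\to C_2$ is null because it factors through $F_1$, and it is an isomorphism off $\cP_2$. Off $\cP_1$ we have $A_2\cong A$ and $C_2\cong C$, so $A_2$ satisfies (b) and $C_2$ satisfies (a) on $\cP_2$.

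Lemma~\ref{lem:simplex} now gives a complex $F$ that satisfies (a) and (b) at all subsets of $\cX_2$ and agrees with $F_1$ elsewhere. Thus $F$ satisfies (a) and (b) at every face and agrees with $M$ on the relevant ones.
\end{proof}

\begin{example}
The criterion can take a form close to Reisner's. Let $X$ have Picard rank at most two. Let $\Delta$ be pure with relevant facets, and put $M=S/I_\Delta$ and $c=\codim M$. Suppose that $M_*=M$ and $\depth M\geq\dim M-1$. Then $\DD M_*$ has no cohomology above degree $c+1$. By \eqref{eq:dual} and Theorem~\ref{thm:SR}, the ring $M$ is virtually Cohen--Macaulay exactly when $H^{c+1}(\DD\iota)=0$. Now $M/M_!=S/I_{\Delta'}$, where $\Delta'$ consists of the irrelevant faces of $\Delta$. By local duality and Hochster's formula, the condition says that
\[
\widetilde H^q(\link_\phi\Delta;k)\longrightarrow\widetilde H^q(\link_\phi\Delta';k)
\]
is injective for all $\phi\in\Delta$ and $q=\dim\link_\phi\Delta-1$. Here the target is zero when $\phi\notin\Delta'$.
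\end{example}

\section{The geometrically and virtually Cohen--Macaulay properties in higher dimension}

For equidimensional sheaves of dimension at most one, the Cohen--Macaulay and virtually Cohen--Macaulay properties are now known to agree. The tangent bundle of projective space separates them in general \cite{BKLY21}. We show that they differ on every $X$ in every dimension at least two, by the largest amount that Theorem~\ref{thm:curves} permits.

\begin{prop}\label{prop:sharp}
Every torus orbit closure $Y\subseteq X$ of dimension $d\geq2$ carries a vector bundle whose virtual dimension, as a sheaf on $X$, is $n-1$.
\end{prop}

\begin{proof}
Partition $[N]=\sigma\sqcup\mu\sqcup\nu$. Here $\sigma$ indexes the $n-d$ invariant divisors containing $Y$, and $\nu$ indexes those disjoint from $Y$. The Cox ring of $Y$ is $S'=k[x_i\mid i\in\mu]$. A face disjoint from $\sigma$ is relevant exactly when it contains $\nu$ and meets $\mu$ in a relevant face for $Y$.

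The irrelevant ideal $B'$ of $Y$ is minimally resolved by the cellular complex of a simple $d$-polytope \cite[\S4.3]{MS05}. So its first syzygy module $\Omega$ is squarefree of projective dimension $d-1$. It is the kernel of a map $G\to S'$, with $G$ free and generated at relevant faces. Hence $\Omega_!=\Omega$. The functor $(-)_*$ is left exact, and it fixes free modules because $\codim B'\geq2$. Hence also $\Omega_*=\Omega$.

Let $M=\Omega\otimes_kk[x_i\mid i\in\nu]$, with the variables in $\sigma$ acting as zero. Then $\widetilde M$ is a vector bundle on $Y$, being the kernel of a surjection of vector bundles. By the description of relevant faces, $M_*=M$ and $M_!=x^\nu M$. Since $\pdim_SM=(d-1)+(n-d)$, the module $\Ext^{n-1}_S(M,S)$ is nonzero, and it is free over $k[x_i\mid i\in\nu]$. The map $\iota$ induces multiplication by $x^\nu$ on it, so no lift of $\iota$ vanishes in degree $n-1$. Theorems~\ref{thm:SR}(1) and~\ref{thm:curves} give $\vdim M=n-1$.
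\end{proof}

One might still hope for an Auslander--Buchsbaum formula that computes $\vdim\cF$ for all sheaves from the vanishing of cohomology groups, or of natural maps between them. Any such vanishing condition passes to direct summands. The following proposition therefore rules this out, already for two-dimensional sheaves in Picard rank two.

\begin{prop}\label{prop:summand}
On $\PP^1\times\PP^2$ there are two-dimensional Cohen--Macaulay sheaves $\cF$ and $\cG$ with $\vdim(\cF\oplus\cG)=1$ and $\vdim\cF=2$.
\end{prop}

\begin{proof}
Use coordinates $x,y$ on $\PP^1$ and $s,t,u$ on $\PP^2$, and let $q=xs+yt$. The surface $Y=V(q)$ is the blowup of $\PP^2$ at $p=[0:0:1]$. Its exceptional curve is cut out by the section $\epsilon=s/y=-t/x$ of $\cO_Y(-1,1)$. Put $\cL=\cO_Y(-3,3)$ and $e_a=\epsilon^{3-a}\in H^0(\cL(a,-a))$ for $0\leq a\leq3$. Then $ye_a=se_{a+1}$ and $xe_a=-te_{a+1}$ for $a<3$. Define
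\[
\cF=\coker\Bigl(\cO(0,-1)\xrightarrow{(q,\ se_0)}\cO(1,0)\oplus\cL\Bigr),\qquad\cG=\cO_{V(y)}(0,1).
\]
The sheaf $\cF$ is an extension of $\cO_Y(1,0)$ by $\cL$, so it is Cohen--Macaulay. Let $g$ and $w$ denote the generators of $\cO(1,0)$ and $\cG$, and put $m_1=yg$ and $m_2=-xg-e_0$.

The twisted sections $(m_1,sw)$, $(m_2,tw)$, $(-e_1,xw)$, $(e_2,0)$, $(e_3,0)$ of $\cF\oplus\cG$ satisfy the relations given by the columns of the homogeneous matrix
\[
\begin{bmatrix}
t&x&0&0&0\\
-s&y&0&0&0\\
0&-s&y&0&0\\
0&0&s&y&x\\
0&0&0&-s&t
\end{bmatrix}.
\]
This matrix is block triangular with determinant $q^2y$. Its diagonal blocks present $\cO_Y(1,0)$, $\cG$, and $\cL$. The resulting map from its cokernel to $\cF\oplus\cG$ is an isomorphism on each quotient of the filtration $0\subset\cL\subset\cL\oplus\cG\subset\cF\oplus\cG$. So it is an isomorphism, and $\vdim(\cF\oplus\cG)=1$.

Theorem~\ref{thm:curves} gives $\vdim\cF\leq2$. Suppose that $0\to\cE_1\to\cE_0\to\cF\to0$ is a resolution by sums of line bundles. Restrict it to $\PP^1_T$, where $T=\cO_{\PP^2,p}$, and set $u=1$. Let $V_a=H^0(\cF(a))$, and let $G_a\subseteq V_a$ be the image of $H^0(\cE_0(a))$. Then $xG_0+yG_0\subseteq G_1$. In the exact sequence
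\begin{equation}\label{eq:four}
0\to V_a/G_a\to H^1(\cE_1(a))\to H^1(\cE_0(a))\to H^1(\cF(a))\to0,
\end{equation}
the two middle terms are free. As $T$ is regular of dimension two, $V_a/G_a$ is free.

We claim that $e_a\notin G_a$ for $a=0,1$. For these $a$, the sheaf $\cL(a)$ is the line bundle of $3-a\geq2$ times the exceptional curve. So $H^0(\cL(a))=Te_a$, and $H^1(\cL(a))$ is nonzero of finite length. The definition of $\cF$ gives $H^1(\cF(a))\cong H^1(\cL(a))$. This module has projective dimension two, so the Yoneda class of \eqref{eq:four} is nonzero. On the other hand, the natural morphism
\[
R\Gamma(\cL(a))\to R\Gamma(\cF(a))\to\bigl[H^1(\cE_1(a))\to H^1(\cE_0(a))\bigr],
\]
with target in degrees $0$ and $1$, is an isomorphism on $H^1$. It shows that the class is pushed forward along $Te_a\to V_a/G_a$. That map is therefore nonzero, which proves the claim.

Now $V_0$ is generated by $m_1,m_2,e_0$, with the single relation $tm_1=sm_2$. So $V_0\cong\langle s,t\rangle\oplus T$ is torsion-free of rank two and is not free. Its nonzero free quotient $V_0/G_0$ must have rank one. Thus $G_0$ is the kernel of a surjection $\varphi\colon V_0\to T$. We have $\varphi(m_1)=cs$ and $\varphi(m_2)=ct$ for some $c\in T$. So $\varphi(e_0)$ is a unit, which we may take to be $1$. Then $G_1$ contains
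\[
x(m_1-cse_0)+y(m_2-cte_0)=-ye_0-cqe_0=-se_1 .
\]
Since $V_1/G_1$ is torsion-free, $e_1\in G_1$. This contradicts the claim.
\end{proof}

\begin{thebibliography}{KLMXY20}

\bibitem[AB69]{AB69} M.~Auslander and M.~Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. \textbf{94} (1969).

\bibitem[BES20]{BES20} C.~Berkesch, D.~Erman, and G.~G. Smith, \emph{Virtual resolutions for a product of projective spaces}, Algebr. Geom. \textbf{7} (2020), 460--481.

\bibitem[BKLY21]{BKLY21} C.~Berkesch, P.~Klein, M.~C. Loper, and J.~Yang, \emph{Homological and combinatorial aspects of virtually Cohen--Macaulay sheaves}, Trans. London Math. Soc. \textbf{8} (2021); arXiv:2012.14047.

\bibitem[BE24]{BE24} M.~K. Brown and D.~Erman, \emph{A short proof of the Hanlon--Hicks--Lazarev Theorem}, Forum Math. Sigma \textbf{12} (2024); arXiv:2303.14319.

\bibitem[Chr98]{Chr98} J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

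\bibitem[CLS11]{CLS11} D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric varieties}, Grad. Stud. Math., vol.~124, Amer. Math. Soc., 2011.

\bibitem[EES15]{EES15} D.~Eisenbud, D.~Erman, and F.-O. Schreyer, \emph{Tate resolutions for products of projective spaces}, Acta Math. Vietnam. \textbf{40} (2015), 5--36.

\bibitem[FMS19]{FMS19} E.~Faber, G.~Muller, and K.~E. Smith, \emph{Non-commutative resolutions of toric varieties}, Adv. Math. \textbf{351} (2019), 236--274; arXiv:1805.00492.

\bibitem[FH23]{FH23} D.~Favero and J.~Huang, \emph{Rouquier dimension is Krull dimension for normal toric varieties}, arXiv:2302.09158.

\bibitem[FS24]{FS24} D.~Favero and M.~Sapronov, \emph{Line bundle resolutions via the coherent-constructible correspondence}, arXiv:2411.17873.

\bibitem[HHL24]{HHL24} A.~Hanlon, J.~Hicks, and O.~Lazarev, \emph{Resolutions of toric subvarieties by line bundles and applications}, Forum Math. Pi \textbf{12} (2024), e24.

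\bibitem[KLMXY20]{KLMXY20} N.~Kenshur, F.~Lin, S.~McNally, Z.~Xu, and T.~Yu, \emph{On virtually Cohen--Macaulay simplicial complexes}, arXiv:2007.09443.

\bibitem[MS05]{MS05} E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra}, Grad. Texts in Math., vol.~227, Springer, 2005.

\bibitem[PS73]{PS73} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem[\v SVdB17]{SVdB17} \v S.~\v Spenko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017), 3--67.

\bibitem[SY26]{SY26} E.~N. Stucky and J.~Yang, \emph{Subdividing simplicial virtual resolutions with homology}, arXiv:2601.18755.

\bibitem[VTY23]{VTY23} A.~Van Tuyl and J.~Yang, \emph{Conditions for virtually Cohen--Macaulay simplicial complexes}, arXiv:2311.17806.

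\bibitem[Yan00]{Yan00} K.~Yanagawa, \emph{Alexander duality for Stanley--Reisner rings and squarefree $\mathbb N^n$-graded modules}, J. Algebra \textbf{225} (2000), 630--645.

\bibitem[Yan04]{Yan04} K.~Yanagawa, \emph{Derived category of squarefree modules and local cohomology with monomial ideal support}, J. Math. Soc. Japan \textbf{56} (2004), 289--308.

\end{thebibliography}

\end{document}
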